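\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\ci}{\mathcal I}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cu}{\mathcal U}
\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\br}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\UHF}{UHF}
\DeclareMathOperator{\osc}{Osc}
\DeclareMathOperator{\Lip}{Lip}
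\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[The noncommutative gasket through matrix functions]
{The noncommutative Sierpinski gasket through matrix-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $C^*$-algebra $\ca_\infty$ of Cipriani, Guido, Isola and Sauvageot is
described as the closure of an increasing union of algebras of matrix-valued
functions on the ordinary gasket. This leads to a short, self-contained proof
of their theorem that $\ca_\infty$ carries a spectral triple of dimension
$\log3/\log2$ whose residues return the trace and the Dirichlet form. Their
results on the quantum metric, the Dirichlet form itself, nuclearity,
representations and traces are reproved along the way.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a simpler proof of the main results of \cite{CGIS} on the
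noncommutative Sierpinski gasket.

That space is a $C^*$-subalgebra $\ca_\infty$ of $\UHF(3^\infty)$, in which the
continuous functions on the classical gasket $K$ form a maximal abelian
subalgebra. Its representations split into a sum of finite-dimensional ones and
a part that extends to the UHF algebra (Theorem \ref{decomposition} below), and
it supports a self-similar Dirichlet form (Theorem \ref{dirichlet}). The theory
culminates in \cite[Theorem 5.3]{CGIS}, our Theorem \ref{main}: there is a
spectral triple on $\ca_\infty$ of metric dimension $\log3/\log2$, from which
both the trace and the Dirichlet form are obtained as residues. The same triple
makes $\ca_\infty$ a compact quantum metric space (Proposition \ref{metric}).
We prove these statements in full from the definitions. No result of
\cite{CGIS} is assumed.

Analysis on $K$ began with the diffusions of Kusuoka, Goldstein, and Barlow and
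Perkins, and was put in terms of limits of graph energies by Kigami; see
\cite{Kiga} for an account. Following Connes' treatment of the Cantor set
\cite{Co}, spectral triples on $K$ were assembled from edges in \cite{GuIs10}
and from closed curves in \cite{CIL,CGIS2}. A residue formula for the energy
appeared in \cite{CGIS2}, and was established for the edge triple of a nested
fractal in \cite{GuIs16}. The triple of \cite{CGIS} has the same Hilbert space
and Dirac operator as the edge triple, with a larger algebra acting.

\smallskip
\noindent Let us explain where the proof becomes shorter.

\smallskip
\noindent The algebra $\ca_\infty$ is defined as a limit of finite-dimensional
algebras $\ca_n$ which are not nested. To produce elements of it, \cite{CGIS}
constructs a family of extension maps $\ca_n\to\ca_{n+1}$, proves that they
contract oscillations, and passes to the limit of their iterates. Nuclearity,
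the density of the Lipschitz algebra and the trace formula are all derived from
this construction. We observe instead that the functions
$K\to M_3(\bc)^{\otimes n}$ whose three boundary values form an element of
$\ca_n$ \emph{are} nested, and that a three-term interpolation formula shows
their union to be dense (Theorem \ref{union}). No oscillation estimate enters,
and the Lipschitz elements we need are just affine functions. The trace formula
needs no extension map at all: it is Abel's limit theorem applied to a
convergent sequence.

\noindent For representations, the passage to the UHF algebra is made in
\cite{CGIS} with approximate units and operator inequalities, and faithful
irreducible representations are found by disintegration. Here the first step is
the unique extension of a representation from an ideal, and the second is the
extension of a point evaluation to a pure state.

\noindent For the Dirichlet form, \cite{CGIS} proves the Sobolev inequality by
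splitting the energy with a conditional expectation and invoking the classical
inequality on $K$. Here it comes from the telescoping sum that also gives the
quantum metric. The only limit of iterated extensions that remains is the one
defining three scalar harmonic functions. It converges because their energies
decay geometrically.

\smallskip
\noindent The objects studied here are those of \cite{CGIS}. So are the use of
the restriction maps and their kernels, the computation of the commutators, the
telescoping sum for the Lip-norm, and the deduction of the traces from the
decomposition theorem. Our interpolation formula occurs, for the particular
extensions built there, in the proof of \cite[Proposition 2.20]{CGIS}; our point
is that it works directly with arbitrary continuous functions. Algebras of
matrix-valued functions on a fractal with constrained fibres were used by
Kajiwara and Watatani \cite{KW} to find the ideals of a related algebra, the
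core associated with a self-similar map. Abel summation was applied to the
classical energy in \cite{GuIs16}, and the extension rule in Lemma \ref{square}
is the familiar one of \cite{Kiga}.

\section{The classical and the quantum gasket as algebras of functions}

\subsection{The classical gasket inside the UHF algebra}

Put $\cm_n=M_3(\bc)^{\otimes n}$, with $\cm_0=\bc$, and let
$\cu=\UHF(3^\infty)$ be the closure of their union, $x$ being identified with
$x\otimes1$. For $x\in\cm_n$ and $a\in\cu$, the factorization
$\cu=\cm_n\otimes\cu$ gives a meaning to $x\otimes a$. The algebra $\cu$ is
simple and has a unique tracial state $\tau$, whereas $\tr$ always denotes the
unnormalized trace. We write $e_{ij}$ for the matrix units of $M_3(\bc)$ and
$e_j=e_{jj}$. Indices in $\{1,2,3\}$ are read modulo $3$.

Let $V_0=\{v_1,v_2,v_3\}$ be the vertices of an equilateral triangle of side
$1$, with midpoints $m_j=(v_{j-1}+v_j)/2$. As in \cite{CGIS}, we use the
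similitudes of ratio $1/2$ determined by
\begin{equation}\label{maps}
w_j(v_1)=m_j,\qquad w_j(v_2)=v_j,\qquad w_j(v_3)=m_{j+1}.
\end{equation}
They differ from the usual homotheties by rotations of the triangle, so their
attractor is the usual gasket $K$. For $\sigma\in\Sigma_n=\{1,2,3\}^n$ put
$w_\sigma=w_{\sigma_1}\circ\dots\circ w_{\sigma_n}$ and
$e_\sigma=e_{\sigma_1}\otimes\dots\otimes e_{\sigma_n}$. The sets $w_\sigma(K)$
are the $n$-cells, and $V_n$ is the set of their vertices. Distinct $n$-cells
meet only at vertices, and each point of $V_{n+1}\setminus V_n$ is
$w_\sigma(m_j)$ for exactly one $\sigma\in\Sigma_n$ and one $j$.

The coding map $\{1,2,3\}^{\bn}\to K$ embeds $C(K)$ in the diagonal of $\cu$.
On $C(K)$, the trace $\tau$ is the atomless measure giving mass $3^{-n}$ to
each $n$-cell, that is, the normalized Hausdorff measure. We regard
$C(K,\cm_n)=\cm_n\otimes C(K)$ as a subalgebra of $\cu$. Since
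$f=\sum_ie_i\otimes(f\circ w_i)$ for $f\in C(K)$, we have
$C(K,\cm_n)\subset C(K,\cm_{n+1})$, a function $F$ being the same element of
$\cu$ as the function
\begin{equation}\label{refine}
p\longmapsto\sum_iF(w_i(p))\otimes e_i .
\end{equation}

\subsection{The quantum gasket}

Set $\beta_j=e_j\otimes e_1+e_{j-1}\otimes e_3$. The projections
$1\otimes e_2,\beta_1,\beta_2,\beta_3$ are orthogonal and add up to $1$.

\begin{dfn}
The unital algebras $\ca_n\subset\cm_n\otimes\ca_0\subset\cm_{n+1}$ are given by
\begin{equation}\label{recursion}
\ca_0=\spn\{e_1,e_2,e_3\},\qquad
\ca_{n+1}=(\ca_n\otimes e_2)\oplus\bigoplus_j(\cm_n\otimes\beta_j),
\end{equation}
and $\ca_\infty=\{a\in\cu:\operatorname{dist}(a,\ca_n)\to0\}$.
\end{dfn}

The set $\ca_\infty$ is a unital $*$-algebra by continuity of the operations,
and it is closed because the distances are $1$-Lipschitz. Unrolling
\eqref{recursion}, we see that $\ca_n$ is spanned by the elements
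\begin{equation}\label{span}
\alpha_j^n=e_j\otimes e_2^{\otimes n},\qquad
x\otimes\beta_j\otimes e_2^{\otimes(n-k-1)}\quad(0\le k<n,\ x\in\cm_k).
\end{equation}
In \cite{CGIS} the recursion adds its new tensor factor on the left: one has
$\ca_n=\spn_j\{\alpha^n_j\}\oplus\ca_n^0$, with $\ca_0^0=0$,
$\alpha_j^{n+1}=e_j\otimes\alpha_2^n$ and
\[
\ca^0_{n+1}=\spn_j\{e_j\otimes\alpha^n_1+e_{j-1}\otimes\alpha^n_3\}
\oplus(M_3(\bc)\otimes\ca_n^0).
\]
This also unrolls to \eqref{span}, so the two definitions agree. It shows as
well that $\ca_{n+1}\subset M_3(\bc)\otimes\ca_n$.

\subsection{Restrictions and oscillations}

Let $\omega_j$ be the product state of $\cu$ that reads the $(j,j)$ entry in
the first factor and the $(2,2)$ entry in all the others. For $a\in\cu$ define
\[
a_{n,j}=(\mathrm{id}_{\cm_n}\otimes\omega_j)(a)\in\cm_n,\qquad
\rho_{n-1}(a)=a_{n,2}\qquad(n\ge0).
\]
The map $a\mapsto a_{n,j}$ is a contractive $\cm_n$-bimodule map fixing
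$\cm_n$. As $\bigcup_n\cm_n$ is dense,
\begin{equation}\label{converge}
a_{n,j}\to a\quad\text{and}\quad\rho_n(a)\to a\qquad\text{for every }a\in\cu.
\end{equation}
Moreover $\rho_n\rho_k=\rho_n$ for $k\ge n$. For
$b=\sum_jb_j\otimes e_j\in\ca_n$ we put $\osc_n(b)=\max_{i,j}\|b_i-b_j\|$.

\begin{lem}\label{restriction}
An element $a\in\cu$ lies in $\ca_\infty$ if and only if $\rho_n(a)\in\ca_n$
for all large $n$. For each $n\ge0$, the map $\rho_n$ is a $*$-homomorphism
$\ca_\infty\to\ca_n$, and every $a\in\ca_\infty$ satisfies
\begin{equation}\label{telescope}
\rho_n(a)=\sum_ja_{n,j}\otimes e_j,\qquad
\|a-\rho_{n-1}(a)\|\le\sum_{k\ge n}\osc_k(\rho_k(a)).
\end{equation}
\end{lem}

\begin{proof}
On $\ca_{n+1}$, the map $\rho_n$ sends $b\otimes e_2+\sum_jy_j\otimes\beta_j$
to $b$. By composition it is a $*$-homomorphism $\ca_k\to\ca_n$ for all
$k\ge n$, and by continuity a $*$-homomorphism $\ca_\infty\to\ca_n$. The
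converse implication follows from \eqref{converge}. The matrices $a_{n,j}$ are
the diagonal blocks of $\rho_n(a)\in\cm_n\otimes\ca_0$, which gives the first
formula. For the second, add up the differences
$\rho_k(a)-\rho_{k-1}(a)=\sum_j(a_{k,j}-a_{k,2})\otimes e_j$.
\end{proof}

In particular each $a\mapsto a_{n,j}$ is a $*$-homomorphism on $\ca_\infty$.
Reading off the summands in \eqref{recursion}, we obtain characters $\xi_j$ and
representations $\eta_{n,j}:\ca_\infty\to\cm_n$ such that
\begin{equation}\label{eta}
\rho_0(a)=\sum_j\xi_j(a)e_j,\qquad
\rho_{n+1}(a)=\rho_n(a)\otimes e_2+\sum_j\eta_{n,j}(a)\otimes\beta_j .
\end{equation}

\subsection{An increasing union of function algebras}

On $C(K)$ the state $\omega_j$ is evaluation at $w_j(v_2)=v_j$, because $v_2$
is the fixed point of $w_2$. Hence, by \eqref{refine}, every $F\in C(K,\cm_n)$
satisfies
\begin{equation}\label{values}
F_{n+k,j}=\sum_{\sigma\in\Sigma_k}F(w_\sigma(v_j))\otimes e_\sigma,\qquad
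\rho_n(F)=\sum_jF(v_j)\otimes e_j .
\end{equation}

\begin{thm}\label{union}
The algebras $\cb_n=\{F\in C(K,\cm_n):\rho_n(F)\in\ca_n\}$ satisfy
\[
C(K)=\cb_0\subset\cb_1\subset\dots\subset\ca_\infty,
\]
and their union is dense. More precisely, let $h_1,h_2,h_3\in C(K)$ be any
functions with $h_j(v_i)=\delta_{ij}$ and $\sum_jh_j=1$. For $a\in\ca_\infty$,
the function
\[
T^h_n(a)=\sum_ja_{n,j}\otimes h_j
\]
belongs to $\cb_n$, has the same image as $a$ under $\rho_n$, and converges to
$a$.
\end{thm}

\begin{proof}
If $F\in\cb_n$, then \eqref{maps} and \eqref{values} give
\begin{equation}\label{midpoints}
\begin{split}
\rho_{n+1}(F)&=\sum_{i,j}F(w_i(v_j))\otimes e_i\otimes e_j\\
&=\rho_n(F)\otimes e_2+\sum_jF(m_j)\otimes\beta_j\in\ca_{n+1}.
\end{split}
\end{equation}
Thus $\cb_n\subset\cb_{n+1}$. Consequently $\rho_k(F)\in\ca_k$ for all
$k\ge n$, and $F\in\ca_\infty$. The function $T_n^h(a)$ takes the value
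$a_{n,j}$ at $v_j$, so its image under $\rho_n$ is $\rho_n(a)\in\ca_n$.
Finally, with $1_n$ the unit of $\cm_n$,
\[
T^h_n(a)-a=\sum_j(a_{n,j}-a)(1_n\otimes h_j),
\]
which tends to $0$ by \eqref{converge}.
\end{proof}

One admissible triple consists of the barycentric coordinates
$\ell=(\ell_1,\ell_2,\ell_3)$ of the triangle. Note also that for $f\in C(K)$,
by \eqref{refine} and \eqref{midpoints},
\begin{equation}\label{points}
\xi_j(f)=f(v_j),\qquad
\eta_{n,j}(f)=\sum_{\sigma\in\Sigma_n}f(w_\sigma(m_j))\,e_\sigma .
\end{equation}
Each point of $V_\infty=\bigcup_nV_n$ occurs exactly once in these formulas.

\begin{cor}\label{nuclear}
Each $\rho_n:\ca_\infty\to\ca_n$ is onto, $\ca_\infty$ is nuclear, and $C(K)$
is maximal abelian in $\ca_\infty$.
\end{cor}

\begin{proof}
The map $\sum_jb_j\otimes e_j\mapsto\sum_jb_j\otimes\ell_j$ from $\ca_n$ to
$\cb_n$ is a unital completely positive right inverse of $\rho_n$. Composed
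with $\rho_n$ it gives $T^\ell_n$, which tends pointwise to the identity. This
proves the first two claims.

If $a$ commutes with $C(K)$, then all $\eta_{k,j}(a)$ are diagonal by
\eqref{points}. So for each $n$ there is $f\in C(K)$ with
$\rho_n(a)=\rho_n(f)$. Then $T^\ell_n(a)=T^\ell_n(f)$ is the continuous
function on $K$ that equals $f$ on $V_n$ and is affine on each $n$-cell.
Letting $n\to\infty$ gives $a\in C(K)$.
\end{proof}

\section{Representations, ideals and traces of $\ca_\infty$}

\subsection{The kernels of the restrictions}

Let $\ci_n$ be the kernel of $\rho_n$ in $\ca_\infty$. These ideals decrease,
and $\ca_\infty/\ci_n\cong\ca_n$. Hence the $\xi_j$ and the $\eta_{k,j}$ are
irreducible and pairwise inequivalent, and a representation that kills $\ci_n$
is a direct sum of copies of them.

\begin{lem}\label{ideal}
$\ci_n$ is an ideal of the $C^*$-algebra $\cc_n\subset\cu$ generated by
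$\ca_\infty$ and $\cm_n$.
\end{lem}

\begin{proof}
Let $b\in\ci_n$, $x\in\cm_n$ and $k\ge n$. By \eqref{eta}, $\rho_k(b)$ is a sum
of terms $y\otimes\beta_j\otimes e_2^{\otimes(k-p-1)}$ with $y\in\cm_p$ and
$n\le p<k$. Multiplication by $x$ preserves this form, so
$\rho_k(xb)=x\rho_k(b)\in\ca_k$. Thus $xb\in\ca_\infty$ and $\rho_n(xb)=0$.
Taking adjoints gives $bx\in\ci_n$ as well.
\end{proof}

\subsection{Discrete and continuous parts}

We use the following textbook fact \cite[2.10.4]{Dix}. A nondegenerate
representation of a closed ideal of a $C^*$-algebra extends uniquely to a
representation of the whole algebra on the same space, and the extension
generates the same von Neumann algebra.

\begin{thm}\label{decomposition}
Every unital representation $\pi$ of $\ca_\infty$ splits uniquely as
$\pi^d\oplus\pi^c$, where $\pi^d$ is a direct sum of copies of the $\xi_j$ and
$\eta_{k,j}$, and $\pi^c$ has no nonzero finite-dimensional subrepresentation.
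Moreover $\pi^c$ extends uniquely to a representation $\Pi$ of $\cu$ on the
same space, and $\Pi(\cu)''=\pi^c(\ca_\infty)''$. In particular $\pi^c$ is
faithful unless it is zero.
\end{thm}

\begin{proof}
The vectors killed by $\pi(\ci_n)$ form a closed invariant subspace, which
increases with $n$. Let $\pi^d$ act on the closure of the union of these
subspaces, and $\pi^c$ on its orthogonal complement. Then $\pi^d$ has the
stated form, and $\pi^c$ is nondegenerate on every $\ci_n$.

By Lemma \ref{ideal}, $\pi^c|_{\ci_n}$ has a unique extension $\Pi_n$ to
$\cc_n$. Uniqueness, applied to the ideal $\ci_n$ of $\ca_\infty$, shows that
$\Pi_n$ extends $\pi^c$. Applied to the ideal $\ci_{n+1}$ of $\cc_n$, it shows
that $\Pi_{n+1}$ extends $\Pi_n$. Since $\bigcup_n\cc_n$ is dense in $\cu$, the
$\Pi_n$ define the unique extension $\Pi$. It generates $\pi^c(\ca_\infty)''$
because each $\Pi_n$ does.

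Every closed $\pi^c$-invariant subspace is therefore $\Pi$-invariant. As $\cu$
is simple, a nonzero subrepresentation of $\pi^c$ is faithful and
infinite-dimensional. Lastly, in any splitting as in the statement the first
summand acts on the closed span of all finite-dimensional invariant subspaces,
so the splitting is unique.
\end{proof}

\subsection{The spectrum and the tracial states}

\begin{cor}
An irreducible representation of $\ca_\infty$ is either equivalent to one of
the $\xi_j$, $\eta_{k,j}$, or is the faithful restriction of an irreducible
representation of $\cu$. There are uncountably many classes of the second kind.
The primitive ideals are $\{0\}$, $\ker\xi_j$ and $\ker\eta_{k,j}$, and the
centre of $\ca_\infty$ is $\bc$.
\end{cor}

\begin{proof}
The alternative is Theorem \ref{decomposition}. Given
$p\in K\setminus V_\infty$, extend evaluation at $p$ to a pure state of
$\ca_\infty$. Its GNS vector $\Omega$ satisfies $\pi(f)\Omega=f(p)\Omega$ for
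$f\in C(K)$, so by \eqref{points} the representation $\pi$ is of the second
kind. Such eigenvectors are orthogonal for different $p$, and $\pi$ acts on a
separable space. Hence each class arises from only countably many $p$, while
$K\setminus V_\infty$ is uncountable. The list of primitive ideals follows. A
central element is scalar in a faithful irreducible representation, hence is
scalar.
\end{proof}

Every closed ideal is an intersection of primitive ones, so this also describes
the ideals of $\ca_\infty$.

\begin{cor}
Every tracial state of $\ca_\infty$ is, in a unique way, a countable convex
combination of $\tau$, the characters $\xi_j$, and the traces
$3^{-k}\tr\circ\,\eta_{k,j}$.
\end{cor}

\begin{proof}
In the GNS representation $\pi$, the cyclic vector defines a trace on
$\pi(\ca_\infty)''$. Cut it by the central projections onto $\pi^c$ and onto
the isotypic components of $\pi^d$. The first piece, composed with $\Pi$, is a
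trace on $\cu$, so it is a multiple of $\tau$. Each other piece is a trace on a
full matrix algebra. This gives existence. On $C(K)$ the state $\tau$ has no
atoms, and by \eqref{points} the other states in the list are carried by
disjoint finite sets. This gives uniqueness.
\end{proof}

\section{The energy form}

\subsection{Energies of finite level}

Write $\|x\|_2^2=\tr(x^*x)$. For a triple $x=(x_1,x_2,x_3)$ in $\cm_n$ let
\[
Q(x)=\sum_{i\ne j}\|x_i-x_j\|_2^2
=6\sum_j\|x_j\|_2^2-2\Big\|\sum_jx_j\Big\|_2^2,
\]
the first sum being over ordered pairs. The energy of
$b=\sum_jx_j\otimes e_j\in\ca_n$ is $\ce_n[b]=Q(x)$. Clearly
$\osc_n(b)^2\le\ce_n[b]$.

\begin{lem}\label{square}
Let $b=\sum_jx_j\otimes e_j\in\ca_n$ and
$b'=b\otimes e_2+\sum_jy_j\otimes\beta_j\in\ca_{n+1}$. Put
$z_j=y_j-\frac15(2x_{j-1}+2x_j+x_{j+1})$. Then
\[
\ce_{n+1}[b']=\tfrac35\,\ce_n[b]+Q(z)+4\sum_j\|z_j\|_2^2 .
\]
Thus, among the elements of $\ca_{n+1}$ restricting to $b$, the least energy is
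$\frac35\ce_n[b]$, and it is attained exactly when $z=0$.
\end{lem}

\begin{proof}
The three blocks of $b'$ are $\sum_jy_j\otimes e_j$, $\sum_jx_j\otimes e_j$ and
$\sum_jy_{j+1}\otimes e_j$. Hence $\ce_{n+1}[b']=\sum_jQ(y_j,x_j,y_{j+1})$.
Subtracting one matrix from all the $x_j$ and $y_j$ changes neither this sum,
nor $Q(x)$, nor $z$. So we may assume $\sum_jx_j=0$, which makes
$z_j=y_j+\frac15x_{j+1}$. With $S=\sum_j\|x_j\|_2^2=\frac16Q(x)$, the sum equals
\begin{align*}
&2\sum_j\big(\|y_j-x_j\|_2^2+\|y_j-x_{j-1}\|_2^2\big)+Q(y)\\
&\qquad=4S+10\sum_j\|y_j\|_2^2+4\re\sum_j\tr(x_{j+1}^*y_j)
 -2\Big\|\sum_jy_j\Big\|_2^2\\
&\qquad=\tfrac{18}5S+10\sum_j\|z_j\|_2^2-2\Big\|\sum_jz_j\Big\|_2^2 .\qedhere
\end{align*}
\end{proof}

\subsection{The limit form}

For $a\in\ca_\infty$ the sequence $(5/3)^n\ce_n[\rho_n(a)]$ is therefore
nondecreasing. Let $\ce[a]\in[0,\infty]$ be its limit, and let
$\cf=\{a:\ce[a]<\infty\}$. Then $\ce$ is a quadratic form on the vector space
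$\cf$. As a supremum of continuous functions, it is lower semicontinuous on
$\ca_\infty$. By \eqref{values}, its restriction to $C(K)$ is the standard
energy of the gasket.

\begin{prop}\label{energy}
The following properties hold.
\begin{enumerate}
\item If $a=\sum_{p,q}e_{pq}\otimes a^{pq}\in\ca_\infty$, then each $a^{pq}$
lies in $\ca_\infty$, and $\ce[a]=\frac53\sum_{p,q}\ce[a^{pq}]$.
\item $\cf$ is dense in $\ca_\infty$.
\item $\|a\|\le\tau(a^*a)^{1/2}+10\,\ce[a]^{1/2}$ for all $a\in\cf$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $a_{n+1,j}=\sum e_{pq}\otimes(a^{pq})_{n,j}$. Since
$\ca_{n+1}\subset M_3(\bc)\otimes\ca_n$, it follows that
$\rho_n(a^{pq})\in\ca_n$ and
$\ce_{n+1}[\rho_{n+1}(a)]=\sum\ce_n[\rho_n(a^{pq})]$. Now pass to the limit.

(2) Start from $b_0=e_j$, and obtain $b_{n+1}$ from $b_n$ by taking $z=0$ in
Lemma \ref{square}. Then $\ce_n[b_n]=4(3/5)^n$. As $b_n$ is the second block of
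$b_{n+1}$,
\[
\|b_{n+1}-b_n\|\le\osc_{n+1}(b_{n+1})\le2(3/5)^{(n+1)/2}.
\]
So $b_n$ converges to some $h_j\in\ca_\infty$, with $\rho_n(h_j)=b_n$ and
$\ce[h_j]=4$. The $b_n$ are diagonal, whence $h_j\in C(K)$ by Corollary
\ref{nuclear}. We have $h_j(v_i)=\delta_{ij}$, and $\sum_jh_j=1$ because the
extension rule is linear and unital. The matrix entries of $T^h_n(a)$ are
linear combinations of the $h_j$. Applying (1) $n$ times gives
$T_n^h(a)\in\cf$, and $T_n^h(a)\to a$ by Theorem \ref{union}.

(3) We have $\osc_k(\rho_k(a))\le(3/5)^{k/2}\ce[a]^{1/2}$ and
$\sum_{k\ge0}(3/5)^{k/2}<5$. So \eqref{telescope} with $n=0$ gives
$\|a-\xi_2(a)\|\le5\,\ce[a]^{1/2}$. Applying $\tau$ gives the same bound for
$|\tau(a)-\xi_2(a)|$, and $|\tau(a)|\le\tau(a^*a)^{1/2}$.
\end{proof}

By a symmetric Dirichlet form on $L^2(\ca_\infty,\tau)$ we mean, as usual
\cite{DL}, a closed and densely defined nonnegative quadratic form with
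$\ce[a^*]=\ce[a]$, such that $\ce[f(a)]\le\ce[a]$ whenever $a=a^*$ and
$f:\br\to\br$ is $1$-Lipschitz with $f(0)=0$.

\begin{thm}\label{dirichlet}
The domain $\cf$ is a $*$-algebra, complete for the norm
$(\tau(a^*a)+\ce[a])^{1/2}$, and $\ce$ is a symmetric Dirichlet form on
$L^2(\ca_\infty,\tau)$. Its Dirichlet space and its Dirichlet algebra are both
equal to $\cf$.
\end{thm}

\begin{proof}
The trace $\tau$ is faithful, so $\cf$ is a dense subspace of
$L^2(\ca_\infty,\tau)$. By Proposition \ref{energy}(3), a sequence $(a_k)$ that
is Cauchy for the stated norm converges in $\ca_\infty$ to some $a$. Lower
semicontinuity gives $\ce[a-a_k]\le\liminf_l\ce[a_l-a_k]\to0$, which proves
completeness.

Since the maps $a\mapsto a_{n,j}$ are $*$-homomorphisms, we have
$\ce[a^*]=\ce[a]$,
\[
\ce[ab]^{1/2}\le\|a\|\,\ce[b]^{1/2}+\|b\|\,\ce[a]^{1/2},
\]
and $f(a)_{n,j}=f(a_{n,j})$ for $a=a^*$. The contraction property thus reduces
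to a classical inequality for Hermitian matrices $x,y$. If $P_s$ and $R_t$ are
their spectral projections, then $\tr(P_sR_t)\ge0$, and
\begin{align*}
\|f(x)-f(y)\|_2^2&=\sum_{s,t}|f(s)-f(t)|^2\tr(P_sR_t)\\
&\le\sum_{s,t}|s-t|^2\tr(P_sR_t)=\|x-y\|_2^2 .
\end{align*}
The last assertion says that the domain of the closed form lies in
$\ca_\infty$, which we have just shown.
\end{proof}

\section{The spectral triple and its residues}

Let $W=\spn\{e_{ij}:i\ne j\}$, with the $e_{ij}$ orthonormal. On
$\ch_n=(\bc^3)^{\otimes n}\otimes W$ define, for $a\in\ca_\infty$,
\[
\pi_n(a)(u\otimes e_{ij})=a_{n,i}u\otimes e_{ij},\qquad
D_n(u\otimes e_{ij})=2^nu\otimes e_{ji}.
\]
The triple of \cite{CGIS} is $(\ch,D,\pi)=\bigoplus_{n\ge0}(\ch_n,D_n,\pi_n)$.
The natural basis of $\ch_n$ is indexed by the oriented edges of the $n$-cells,
and on $C(K)$ one recovers the triple of \cite{GuIs10,GuIs16}. Since
\[
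[D_n,\pi_n(a)](u\otimes e_{ij})=2^n(a_{n,i}-a_{n,j})u\otimes e_{ji},
\]
and each $a_{n,i}$ occurs twice in $\pi_n(a)$, we have
\begin{align}
\|[D_n,\pi_n(a)]\|&=2^n\osc_n(\rho_n(a)),\label{norm}\\
\tr|[D_n,\pi_n(a)]|^2&=4^n\,\ce_n[\rho_n(a)],\label{hs}\\
\tr\pi_n(a)&=6\cdot3^n\,\tau(\rho_n(a)).\label{trace}
\end{align}
Let $L(a)$ be the supremum over $n$ of \eqref{norm}. All operators being block
diagonal, $L(a)$ is finite exactly when $\pi(a)$ preserves the domain of $D$
and has bounded commutator with it, and then $L(a)=\|[D,\pi(a)]\|$.

\begin{prop}\label{metric}
The $*$-algebra $\cl=\{a:L(a)<\infty\}$ is dense in $\ca_\infty$, and $L$ is a
Lip-norm in the sense of Rieffel \cite{Rief}: it vanishes only on the scalars,
and the distance $\sup_{L(a)\le1}|\varphi(a)-\psi(a)|$ induces the weak$^*$
topology on states. The set $\{a:\|a\|\le1,\ L(a)\le1\}$ is relatively compact.
\end{prop}

\begin{proof}
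If $F\in\cb_n$ is a Lipschitz function, then \eqref{values} gives
\[
\osc_{n+k}(\rho_{n+k}(F))\le2^{-k}\Lip(F)\qquad(k\ge0),
\]
so $F\in\cl$. This applies to the affine functions $T_n^\ell(a)$, and density
follows from Theorem \ref{union}.

By \eqref{telescope} and \eqref{norm},
$\|a-\rho_{n-1}(a)\|\le2^{1-n}L(a)$ for all $n\ge0$. Hence every bounded subset
of $\{L\le1\}$ is totally bounded. The case $n=0$ reads
$\|a-\xi_2(a)\|\le2L(a)$. It shows that $L$ vanishes only on the scalars, and
that $X=\{a:L(a)\le1,\ \xi_2(a)=0\}$ is bounded, hence totally bounded. The
distance between two states is their uniform distance on $X$. A weak$^*$
convergent net of states converges uniformly on $X$, and the converse holds
because $X\cup\{1\}$ spans the dense subspace $\cl$.
\end{proof}

As in \cite{GuIs16}, $\Res_{s=s_0}Z(s)$ stands for
$\lim_{s\downarrow s_0}(s-s_0)Z(s)$. An element of finite energy need not lie
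in $\cl$, so $|[D,\pi(a)]|^2|D|^{-s}$ is understood as the direct sum of its
positive blocks on the spaces $\ch_n$.

\begin{thm}\label{main}
$(\ch,D,\pi)$ is a spectral triple on $\ca_\infty$, with $\pi$ faithful, of
metric dimension $d=\frac{\log3}{\log2}$. With
$\delta=2-\frac{\log(5/3)}{\log2}$, one has
\begin{align*}
\Res_{s=d}\tr\big(\pi(a)|D|^{-s}\big)&=\frac6{\log2}\,\tau(a)
&&(a\in\ca_\infty),\\
\Res_{s=\delta}\tr\big(|[D,\pi(a)]|^2|D|^{-s}\big)&=\frac1{\log2}\,\ce[a]
&&(a\in\cf).
\end{align*}
\end{thm}

\begin{proof}
If $\pi(a)=0$, then every $\rho_n(a)$ vanishes, and $a=0$ by \eqref{converge}.
The elements with bounded commutator are dense by Proposition \ref{metric}. The
self-adjoint operator $D$ satisfies $|D|=2^n$ on $\ch_n$, which has dimension
$6\cdot3^n$. So $D$ has compact resolvent, and $\tr|D|^{-s}$ is finite exactly
for $s>d$.

Since $2^d=3$ and $2^\delta=12/5$, formulas \eqref{trace} and \eqref{hs} give,
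for $\eps>0$,
\begin{align*}
\tr\big(\pi(a)|D|^{-d-\eps}\big)&=\sum_n2^{-n\eps}\,6\,\tau(\rho_n(a)),\\
\tr\big(|[D,\pi(a)]|^2|D|^{-\delta-\eps}\big)
&=\sum_n2^{-n\eps}\,(5/3)^n\ce_n[\rho_n(a)].
\end{align*}
Both series have the form $\sum_n2^{-n\eps}c_n$ with $c_n$ convergent. The
limit $c$ is $6\tau(a)$ in the first case, by \eqref{converge}, and $\ce[a]$ in
the second. The weights $(1-2^{-\eps})2^{-n\eps}$ add up to $1$, and each tends
to $0$ with $\eps$. Therefore $(1-2^{-\eps})\sum_n2^{-n\eps}c_n\to c$. Since
$\eps/(1-2^{-\eps})\to1/\log2$, both formulas follow.
\end{proof}

\begin{rem}
The Dixmier trace is computed just as directly. Let $a\ge0$ and
$3^{n+1}-3\le N<3^{n+2}-3$, the lower bound being the dimension of
$\bigoplus_{k<n}\ch_k$. By \eqref{trace}, the sum of the $N$ largest
eigenvalues of $\pi(a)|D|^{-d}$ lies between $t_n=6\sum_{k<n}\tau(\rho_k(a))$
and $t_n+N3^{-n}\|a\|\le t_n+9\|a\|$. Dividing by $\log N=n\log3+O(1)$, we see
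that every Dixmier trace takes the value $6\tau(a)/\log3$ on $\pi(a)|D|^{-d}$.
By linearity this holds for all $a\in\ca_\infty$.
\end{rem}

\end{document}
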